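\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}

\title{Super-integrability of Admissible Operators:\\ From the Zernike System to Schwarz's List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The quantum Zernike system is one of the nine Krall-Sheffer operators. All nine are known to be super-integrable, with integrals of order at most two and metrics of constant curvature. They lie in the $13$-parameter family of admissible operators in the plane, whose members all have equally degenerate polynomial eigenspaces.

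We determine every super-integrable member of this family. The commuting operators have polynomial coefficients and may be of any order, and nothing is assumed about orthogonality or curvature. They are controlled by an ordinary differential equation, generically hypergeometric, whose monodromy must be finite, and by an orbifold Euler characteristic, which must be positive.

In the hypergeometric case exactly seven triples of exponent differences survive. Three of them have no nontrivial integral of order below six. The remaining cases include infinite families, one of which has non-constant curvature and explicit integrals of arbitrarily high order.
\end{abstract}

\section{Introduction}

We first recall the two notions that will be compared.

A second order operator $L$ in the plane is {\em admissible} if, for each $N$, it has $N+1$ independent polynomial eigenfunctions of degree $N$, sharing an eigenvalue which occurs for no other degree. It is {\em super-integrable} if it commutes with two further operators, the three being independent (see the review \cite{MPW}). Commuting operators act within each eigenspace, so it is natural to ask when they account for the degeneracy of an admissible operator.

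Krall and Sheffer \cite{KS} found the nine types of admissible operator whose eigenfunctions are {\em orthogonal} polynomials. Harnad, et al \cite{HVYZ} showed that all nine are super-integrable and have flat or constant curvature metrics. The Zernike system was shown to be super-integrable by Pogosyan, et al \cite{PSWY}. Fordy \cite{F18} derived its integrals from the isometries of the metric, identified it with Krall-Sheffer type IX, and used the integrals as ladders across each eigenspace. The other types are treated through isometries in \cite{FS,F20}. Later work has added higher powers of the Euler operator to the Zernike Hamiltonian \cite{BGH,CHLMB}, or has sought orthogonal families in more variables \cite{Xu}. We know of no treatment of the super-integrability of the remaining admissible operators, whose metrics generally have no isometries to work with.

This paper gives the complete answer for the whole admissible family (Theorem \ref{main}). In place of isometries we use an $sl(2)$ algebra, or its contraction, which exists locally in momentum space.

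Section \ref{sec:adm} states the classification and illustrates it with the Zernike system and an explicit family of higher order. Section \ref{sec:red} reduces the problem to one about ordinary differential operators. The change of variables used there is of the kind familiar for time dependent oscillators \cite{LR,Nie}. The appearance of a hypergeometric equation parallels the known relation between that equation and quadratic vector fields of Halphen type \cite{Ohy}.

Section \ref{sec:count} turns super-integrability into a numerical inequality. Section \ref{sec:cases} solves this inequality, by a count of branch points in the manner of Schwarz and Klein \cite{Sch,Kle}.

\section{Admissible Operators in the Plane}\label{sec:adm}

We work over $\C$. Let $E=x\pa_x+y\pa_y$ and $\lambda(N)=\alpha N^2+\beta N$. Up to an additive constant, an admissible operator has the form \cite{KS}
\be\label{L}
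L=\lambda(E)+x\,Q_1(\pa)+y\,Q_2(\pa)+\kappa+R(\pa),\qquad \kappa=\kappa_1\pa_x+\kappa_2\pa_y,
\ee
where $Q_1,Q_2,R$ are quadratic forms in $(\pa_x,\pa_y)$ and the eigenvalues $\lambda(0),\lambda(1),\dots$ are distinct. We scale $L$ so that either $\alpha=1$ or $(\alpha,\beta)=(0,1)$.

\begin{Def}\label{def}
$L$ is {\em super-integrable} if it commutes with two differential operators $I_1,I_2$, with polynomial coefficients, such that the monomials $L^iI_1^jI_2^l$ are linearly independent.
\end{Def}

Polynomial coefficients are exactly what is needed for an integral to act on the polynomial eigenfunctions.

\begin{ex}[The Zernike System]\label{ex:Z}
The operator $\lambda(E)-\pa_x^2-\pa_y^2$ commutes with
$$
I_1=x\pa_y-y\pa_x,\qquad I_2=2\left(1-\alpha(x^2+y^2)\right)\pa_x\pa_y-\beta(y\pa_x+x\pa_y).
$$
For $\alpha=1$ this is, up to sign, the Zernike operator of \cite{F18}, with $b=-\beta$. For $\alpha=0$ it is the isotropic oscillator.
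\end{ex}

\subsection{The Classification}

In the following statement $m,d$ are coprime positive integers. Parameters which are not restricted are arbitrary, subject to admissibility.

\begin{theorem}\label{main}
An admissible operator is super-integrable if and only if, after scaling and an affine change of $(x,y)$, it is one of the following.
\begin{description}
\item[A1.] With $(\theta_1,\theta_2,\theta_3)$ and $\kappa$ as in the upper part of Table \ref{tab},
\begin{align*}
L={}&E^2+\beta E+x\pa_x^2+y\pa_y^2+\kappa\\
&+\tfrac14\left[(1-\theta_1^2)\pa_x(\pa_x-\pa_y)+(1-\theta_2^2)\pa_y(\pa_y-\pa_x)+(1-\theta_3^2)\pa_x\pa_y\right].
\end{align*}
\item[A0.] With $\theta_3=1-\theta_1-\theta_2$ and parameters as in the lower part of Table \ref{tab},
$$
L=E+x\pa_x\left(\theta_1\pa_x+(\theta_2-1)\pa_y\right)+y\pa_y\left(\theta_2\pa_y+(\theta_1-1)\pa_x\right)+\kappa .
$$
\item[B1.] $L=E^2+\beta E+\left(y+\frac14(1-\theta^2)\right)\pa_y^2+\kappa$, where $\theta=m/d$ and either $\kappa_1=0$ or $\frac1d+\frac1{m+d}>\frac12$.
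\item[B0.] $L=E+(1+\theta)x\pa_x\pa_y+\theta y\pa_y^2+\sigma\pa_x^2+\kappa$, where $\theta=\pm m/d$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma=0$, and at least one of $\kappa_1=0$, $\theta>0$, $\frac1m+\frac1d>\frac12$ holds;
\item[(ii)] $\sigma\neq0$, $m\le2$ and $\theta\neq-2$;
\item[(iii)] $\sigma\neq0$, $\kappa_1=0$ and $|\theta|\in\{4,\frac43\}$.
\end{enumerate}
\item[C1.] $L=E^2+\beta E+y\pa_x^2+\kappa$.
\item[C0.] $L=E+y\pa_x^2+\kappa+R(\pa)$.
\item[D.] $L=\lambda(E)+R(\pa)$, \ or \ $L=\lambda(E)+(a_0E+\kappa_1)\pa_x+\sigma\pa_x^2$.
\end{description}
\end{theorem}

\begin{table}[ht]\centering
\caption{The super-integrable cases of A1 and A0. The integers $h$ are defined in Lemma \ref{regular}.}\label{tab}\vspace{3mm}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
 & $(\theta_1,\theta_2,\theta_3)$ & Condition & Values of $h$\\ \hline\hline
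A1 & $(1,1,1)$ & none & $(2,2,2)$\\
 & $(2,2,1)$ & none & $(2,3,3)$\\
 & $(\frac12,\frac12,1)$ & none & $(2,3,3)$\\
 & $(\frac12,\frac12,2)$ & none & $(2,3,3)$ or $(2,3,4)$\\
 & $(\frac12,\frac12,4)$ & $\kappa_1-\kappa_2\in\Z$ & $(2,3,5)$\\
 & $(\frac12,\frac12,\frac23)$ & $\kappa_1-\kappa_2\in\Z$ & $(2,3,5)$\\
 & $(\frac23,\frac23,\frac23)$ & $\kappa_1-\kappa_2,\ 3\kappa_1-\beta\in\Z$ & $(2,3,5)$\\ \hline\hline
A0 & $(\frac md,-\frac md,1)$ & $\frac1m+\frac1{m+d}>\frac12$ & $(2,m,m+d)$\\
 & $(-\frac12,-\frac12,2)$ & none & $(1,2,3)$ or $(2,2,3)$\\
 & $(-\frac13,-\frac23,2)$ & $2\kappa_1-\kappa_2\in\Z$ & $(2,3,3)$\\
 & $(-\frac12,-\frac32,3)$ & $3\kappa_1-\kappa_2\in\Z$ & $(2,3,4)$\\
 & $(-\frac32,-\frac32,4)$ & $\kappa_1-\kappa_2\in\Z$ & $(2,3,5)$\\ \hline
\end{tabular}
\end{table}

\begin{rem}[The Krall-Sheffer Types]
Type I is A1 with $\theta_i=1$, type II is B1 with $\theta=1$, type III is C1, and type IV is A0 with $m=d=1$. Types V and VI belong to B0, with $\theta=1$ and $\theta=-1$. Type VIII belongs to C0, and types VII and IX belong to D.
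\end{rem}

\subsection{Dual Variables}

An operator $X$ with polynomial coefficients defines an operator $\hat X$ in $(p_1,p_2)$ through $Xe^{xp_1+yp_2}=\hat Xe^{xp_1+yp_2}$. This correspondence is bijective and reverses products. We omit the hats. With $(p_1,p_2)=(r,rt)$ and $\vt=r\pa_r$, the operator (\ref{L}) becomes
\be\label{dual}
L=\lambda(\vt)+r\left(a\,\vt+c\,\pa_t+k\right)+r^2R,
\ee
where
$$
a=Q_1(1,t),\quad c=Q_2(1,t)-tQ_1(1,t),\quad k=\kappa_1+\kappa_2t,\quad R=R(1,t).
$$
We regard $c$ as a binary cubic, so $t=\infty$ may be a {\em root}. The letters A, B, C, D correspond to three simple roots, a double root, a triple root and $c\equiv0$.

Linear changes of $(x,y)$ act on $t$ by M\"obius transformations, and $t=\infty$ is always treated by interchanging $x$ and $y$. Translations conjugate $L$ by $e^{r\phi}$, with $\phi$ linear in $t$. For any function $\phi(t)$ this conjugation gives
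\be\label{transl}
a\mapsto a+2\alpha\phi,\quad k\mapsto k+(\alpha+\beta)\phi,\quad R\mapsto R+\alpha\phi^2+a\phi+c\phi'.
\ee

\begin{ex}[Integrals of Arbitrarily High Order]\label{ex:B1}
With $\eta=p_1\pa_{p_1}$, the operator B1 is
$$
L=\lambda(\vt)+p_2(\vt-\eta+\kappa_2)+\tfrac14(1-\theta^2)p_2^2+\kappa_1p_1 .
$$
Put $C=\kappa_2-\theta+\frac12(\theta-1)(\beta+1)$. Then $L$ commutes with
$$
D=\frac{\kappa_1}{t}-\eta\quad\mbox{and}\quad S=t^\theta\left(D+\theta\vt+\tfrac12\theta(1-\theta)p_2+C+\theta\right).
$$
The first is immediate. The second follows from
$$
\begin{array}{l}
[L,t^\theta]=\theta p_2t^\theta,\qquad [L,p_2]=p_2(2\vt+1+\beta)+p_2^2,\\[1mm]
[L,\vt]=-p_2(\vt-\eta+\kappa_2)-\frac12(1-\theta^2)p_2^2-\kappa_1p_1 .
\end{array}
$$
Since $Dt=t(D+1)$, we have
\be\label{tD}
t^mD(D+1)\cdots(D+m-1)=(tD)^m=(\kappa_1-p_2\pa_{p_1})^m .
\ee
When $\theta=m$, the poles therefore cancel in $I_1=SD(D+1)\cdots(D+m-1)-\kappa_1^m(D+C)$. In the original variables, with $B=\kappa_1-x\pa_y$,
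$$
I_1=B^m\left(mE+\tfrac12m(1-m)\pa_y+C\right)-\sum_{i=1}^m\kappa_1^{m-i}B^i\,x\pa_x-\kappa_1^mC .
$$
This annihilates all functions of $x$ alone, so $I_1=J\pa_y$ for some differential operator $J$. The dual operator $DI_1$ then gives a second integral, $I_2=JB\pa_x$. Their orders are $m+1$ and $m+2$.

The second order part of $L$ defines a metric with Gaussian curvature
$$
-\frac14-\frac{3(1-m^2)^2}{4(4y+1-m^2)^2},
$$
which is constant only for $m=1$. This metric has the Killing vector $x\pa_x$. For classical super-integrable metrics with one linear and one higher order integral, see \cite{MS,Val}.
\end{ex}

\section{Reduction to Ordinary Differential Operators}\label{sec:red}

By a {\em commuting operator} we mean one with polynomial coefficients, commuting with $L$. It preserves each eigenspace, so cannot raise the degree of a polynomial. In dual variables it is therefore a finite sum
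\be\label{X}
X=\sum_{i\geq0}r^iX_i(\vt),
\ee
where each $X_i(N)$ is a differential operator in $t$, polynomial in $N$.

We call $X_0(N)$ the {\em head} of $X$. It is the degree preserving part of $X$, acting on homogeneous functions $r^N\varphi(t)$. The head of a product is the product of the heads, and the order of $X$ in $(\pa_x,\pa_y)$ is at least the order of its head.

From now on $N$ is an indeterminate, $\K=\C(N)$ and $\lambda=\lambda(N)$. Let ${\cal A}$ be the $\K$-algebra of operators on the functions $r^N\varphi(t)$ which are regular on the whole $t$-sphere. The head of every commuting operator lies in ${\cal A}$. Below, ``head'' without qualification means the head of a commuting operator, and ``symbol'' means leading coefficient.

\begin{lemma}\label{heads}
An operator (\ref{X}) with $[L,X]=0$ is determined by its head. If its coefficients are rational in $t$ and $X_0\in{\cal A}$, then $X$ has polynomial coefficients.
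\end{lemma}

\begin{proof}
The coefficient of $r^i$ in $[L,X]=0$ expresses $(\lambda(N+i)-\lambda(N))X_i(N)$ through $X_{i-1}$, $X_{i-2}$ and the coefficients of $L$. For $i>0$ the factor is a nonzero polynomial in $N$ alone. So $X_0$ determines $X$, and the $X_i$ are regular wherever $X_0$ is. If $X_0\in{\cal A}$, the coefficients of $X$ are thus regular both for $p_1\ne0$ and for $p_2\ne0$, and hence are polynomials.
\end{proof}

Let $V_n$ be the span over $\C(\lambda)$ of the heads of order at most $n$.

\begin{lemma}\label{growth}
The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is super-integrable;
\item[(b)] $\dim V_n$ is not $O(n)$;
\item[(c)] two heads of the same order have symbols whose ratio depends on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (a), the heads of the $I_1^jI_2^l$ are independent over $\C(\lambda)$, so $\dim V_n$ grows at least quadratically. This gives (b).

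Each element of $V_n$ is a head divided by a polynomial in $\lambda$, and $[\K:\C(\lambda)]\le2$. If (c) fails, we therefore have $\dim V_n\le2(n+1)$. So (b) implies (c).

Given (c), the common order is positive, since regular functions on the sphere are constant. Call the two operators $I_1,I_2$. For fixed $j+l$, the heads of the $I_1^jI_2^l$ have symbols which are independent over $\K$. This gives (a).
\end{proof}

\subsection{The Local Normal Form}

For the rest of this section and the next, $c\not\equiv0$. Near a point $t_0$ which is not a root, choose holomorphic solutions of
\be\label{odes}
\begin{array}{ll}
c\phi'+\alpha\phi^2+a\phi+R=0,\quad & c\gamma'/\gamma=-a-2\alpha\phi,\\[1mm]
c\rho'/\rho=-k-(\alpha+\beta)\phi, & z'=\gamma/c,
\end{array}
\ee
with $\gamma\rho\neq0$ and $z(t_0)=0$. Conjugate $L$ by $\rho e^{r\phi}$ and use the coordinates $z$ and $s=r\gamma$. By (\ref{transl}), we obtain
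$$
L=\lambda(\vt)+s\pa_z,\qquad \vt=s\pa_s .
$$
This commutes with
$$
K_-=\pa_z,\quad K_0=z\pa_z+\vt,\quad K_+=\alpha z^2\pa_z+z(2\alpha\vt+\alpha+\beta)-s,
$$
and $L=\lambda(K_0)-K_+K_-$.

When $\alpha=1$, the substitution $\phi=cf'/f$ shows that $z$ is a ratio of two solutions of
\be\label{hyp}
(c\pa_t)^2f+a\,c\pa_tf+Rf=0 .
\ee
So $z$ is defined up to M\"obius transformations. When $\alpha=0$, it is defined up to affine transformations.

Let ${\cal B}$ be the algebra of operators (\ref{X}) with coefficients holomorphic at $t_0$. The above transformation preserves ${\cal B}$.

\begin{lemma}\label{local}
The centraliser ${\cal U}$ of $L$ in ${\cal B}$ has the basis $K_+^iK_0^jK_-^l$.
\end{lemma}

\begin{proof}
Modulo the right ideal $z{\cal B}$, these monomials equal $(-s)^i\vt^j\pa_z^l$, which form a basis of ${\cal B}/z{\cal B}$. It remains to show that ${\cal U}\cap z{\cal B}=0$. If $X=z^nY$, with $n\ge1$ and $Y\notin z{\cal B}$, then $[L,X]\equiv nz^{n-1}sY\not\equiv0$ modulo $z^n{\cal B}$.
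\end{proof}

In particular, elements of ${\cal U}$ continue analytically along every path which avoids the roots.

In the variable $t$, the heads of the $K$'s are obtained from their heads in $z$ by conjugating with $\rho\gamma^N$. By (\ref{odes}), we may take $\rho\gamma^N=\chi\,(z')^\nu$, where
\be\label{chi}
\begin{array}{lll}
\alpha=1:\quad&\nu=N+\frac12(\beta+1),\quad&\chi=c^\nu\exp\left(-\int\left(k-\frac12(\beta+1)a\right)\rd t/c\right),\\[2mm]
\alpha=0:&\nu=0,&\chi=\gamma^N\exp\left(-\int(k+\phi)\,\rd t/c\right).
\end{array}
\ee
Let ${\cal A}'$ be the algebra of operators $\chi P\chi^{-1}$, with constants in $\K$, where:
\begin{itemize}
\item for $\alpha=1$, $P$ acts on densities $\psi(z)(\rd z)^\nu$ and is regular on the $z$-sphere;
\item for $\alpha=0$, $P$ is a polynomial in $z$ and $\pa_z$.
\end{itemize}
The heads of the $K$'s lie in ${\cal A}'$. Indeed, for $\alpha=1$ they act on densities, up to additive constants, as the Lie derivatives along $\pa_z$, $z\pa_z$ and $z^2\pa_z$.

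Because $\lambda(K_0)=L+K_+K_-$, the monomials with $j\le\alpha$ span ${\cal U}$ over $\C[L]$. Their heads have leading terms $z^{2i+j}\pa_z^{i+j+l}$ when $\alpha=1$, and $z^i\pa_z^l$ when $\alpha=0$. These give every possible leading term in ${\cal A}'$ exactly once. Hence:
\begin{quote}
$(*)$\quad The monomials with $j\le\alpha$ form a $\C[L]$-basis of ${\cal U}$, and their heads form a $\K$-basis of ${\cal A}'$, compatible with order.
\end{quote}
Thus every head lies in
$$
{\cal C}={\cal A}\cap{\cal A}' .
$$

\begin{lemma}\label{finite}
If $L$ is super-integrable, then $z$ is an algebraic function of $t$. If also $\alpha=0$, then $\phi$ can be chosen rational.
\end{lemma}

\begin{proof}
The non-constant ratio in Lemma \ref{growth}(c) is rational both in $t$ and in $z$. Giving $N$ a generic value, we obtain an algebraic relation between them.

Let $\alpha=0$. Along a loop which fixes $z$, the function $\phi$ changes by $C\gamma$ for some constant $C$. So $\chi$ is multiplied by a constant times $e^{-Cz}$. A head $\chi P\chi^{-1}$ is single valued, so $P(z,\pa_z+C)=P(z,\pa_z)$. Taking $P$ of positive order gives $C=0$.

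Hence $\phi$ has finitely many branches, and their average is a single valued solution of the same linear equation. It has moderate growth, since $\phi=-\gamma\int R\,\rd t/(c\gamma)$ with $\gamma$ algebraic. It is therefore rational.
\end{proof}

We assume the conclusions of Lemma \ref{finite} until the end of Section \ref{sec:count}. Near a simple root $t_i$, a suitable choice of $z$ then behaves like $(t-t_i)^{\theta_i}$, with $\theta_i$ rational and nonzero. Here
\be\label{theta}
\theta_i^2=\frac{a^2-4R}{(c')^2}(t_i)\quad(\alpha=1),\qquad\quad \theta_i=-\frac{a}{c'}(t_i)\quad(\alpha=0).
\ee

\subsection{Recovering the Commuting Operators}

\begin{lemma}\label{descent}
Suppose that $\alpha=0$, or that all roots are simple, or that $L$ has the form B1 with $\kappa_1\neq0$. Then every element of ${\cal C}$ of order $n$ is a $\K$-linear combination of heads of order at most $n$.
\end{lemma}

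\begin{proof}
By $(*)$, after clearing denominators in $N$, the element is uniquely $X_0+N\tilde X_0$. Here $X,\tilde X\in{\cal U}$ have heads of order at most $n$, and $\tilde X=0$ when $\alpha=0$. By uniqueness, $X$ and $\tilde X$ are single valued. Their coefficients are algebraic in $t$, hence rational. For $\alpha=0$, Lemma \ref{heads} completes the proof.

For $\alpha=1$ we must exclude a pole of $X$ or $\tilde X$ at a root, which we place at $t=0$. Expand both operators in terms $t^iF(r,\vt)\pa_t^j$. Suppose the least exponent $i$ occurring in either is negative, and let $j$ be greatest for this $i$. The corresponding coefficients $F,\tilde F$ are not both zero. The coefficient of $t^i\pa_t^j$ in $[L,X]=[L,\tilde X]=0$ shows that both solve
\be\label{inter}
\left(\bar L+i\,c'(0)\,r\right)F=F\left(\bar L+j\,c'(0)\,r\right),
\ee
where $\bar L=\lambda(\vt)+r(a(0)\vt+k(0))+r^2R(0)$. We compare highest degree terms, using the Poisson bracket $\{\vt,r\}=r$.

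At a simple root, give $r$ and $\vt$ degree $1$. The top part of $\bar L$ is $H=H_1H_2$, with $H_l=\vt+\phi_lr$, and $\phi_1\ne\phi_2$ by (\ref{theta}). Since
$$
\{H,H_1^{l_1}H_2^{l_2}\}=(l_2-l_1)(\phi_2-\phi_1)\,r\,H_1^{l_1}H_2^{l_2},
$$
the top part of a nonzero solution of (\ref{inter}) is a multiple of one such monomial, with $l_2-l_1$ prescribed.

At the double root of B1 we have $c'(0)=0$, and we give $r$ degree $2$. Then $H=\vt^2+\kappa_1r$. The top part of a nonzero solution Poisson commutes with $H$, so is a multiple of a power of $H$.

In both cases, for every nonzero solution $F$, the polynomial $F(0,N)$ is nonzero and its degree has a prescribed parity. Hence $F(0,N)+N\tilde F(0,N)\neq0$. But this is the coefficient of $t^i\pa_t^j$ in $X_0+N\tilde X_0\in{\cal A}$, a contradiction.
\end{proof}

\section{Counting the Commuting Operators}\label{sec:count}

The monodromy group $G$ of $z$ is a finite group of M\"obius transformations. Let $w$ generate the field of $G$-invariant rational functions of $z$. Then $w$ is also a rational function of $t$. When $G$ is cyclic of order $d$ we take $w=z^d$. This is always the case for $\alpha=0$.

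The multiplicity of $w(z)$ over a point of the $w$-sphere is the {\em cone order} of that point. A point is {\em special} if it is the image of a root or has cone order greater than $1$.

Since $\chi'/\chi$ is rational, $\chi P\chi^{-1}\in{\cal A}'$ is single valued exactly when $P$ is $G$-invariant. An operator is regular at a point exactly when it preserves the power series there. So ${\cal C}$ consists of the operators $P$ on $\nu$-densities, rational in $w$, which preserve the following {\em lattices}:
\begin{itemize}
\item the $z$-lattice $\K[[z-z_0]](\rd z)^\nu$, for each point $z_0$ of the $z$-sphere, with $z_0=\infty$ omitted when $\alpha=0$;
\item the $t$-lattice $\chi^{-1}\K[[t-t_i]](\rd t)^\nu$, for each root $t_i$.
\end{itemize}
Away from the special points this just says that $P$ is regular in $w$.

At a special point, let $w$ denote a local coordinate vanishing there, and write densities as multiples of $(\rd w/w)^\nu$. Each lattice then has the form $e^q\tau^\mu\K[[\tau]]$, where $\tau$ is a root of $w$ and $q$ is a polynomial in $1/\tau$ without constant term. Consider the local operators of order $n\ge1$ which preserve all the lattices at this point, with leading term $w^j(w\pa_w)^n$ times a unit. Define
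$$
\epsilon=\sup\left(-\frac jn\right),\qquad \Delta=2-\sum_{\rm special\ points}(1-\epsilon).
$$

\begin{prop}\label{criterion}
If $L$ is super-integrable, then $\Delta>0$. Under the hypotheses of Lemma \ref{descent}, the converse holds.
\end{prop}

\begin{proof}
The operators of order at most $n$ which preserve the lattices form a vector bundle ${\cal F}_n$ on the $w$-sphere. Its global sections are the elements of ${\cal C}$ of order at most $n$. The line bundle ${\cal F}_n/{\cal F}_{n-1}$ of symbols has degree
$$
\delta_n=2n-\sum_{\rm special\ points}(n+j_n)\le n\Delta,
$$
where $j_n$ is the least $j$ available in order $n$. If $\Delta\le0$, symbols of equal order are proportional over $\K$. By Lemma \ref{growth}, $L$ is then not super-integrable.

Next, $-j_n/n\to\epsilon$ at each special point. To see this, take a local operator $P$ whose ratio is close to $\epsilon$. Its powers, multiplied by $(w^b\pa_w)^i$ with $b$ large and $i$ less than the order of $P$, preserve the lattices and realise all orders.

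So $\delta_n=n\Delta+o(n)$. By the Riemann-Roch theorem,
$$
\dim H^0({\cal F}_n)\ \ge\ \sum_{i\le n}(\delta_i+1)=\tfrac12\Delta n^2+o(n^2).
$$
If $\Delta>0$, Lemmas \ref{descent} and \ref{growth} give super-integrability.
\end{proof}

\subsection{Regular Lattices}

\begin{lemma}\label{regular}
Suppose that $q=0$ for all the lattices at a point, and that the exponents of $w$ occurring in them fall into $h$ classes modulo $\Z$. Then $\epsilon=1/h$.
\end{lemma}

\begin{proof}
Write $P=\sum w^iP_i(w\pa_w)$. It preserves the lattice with exponents $\mu,\mu+\frac1m,\mu+\frac2m,\dots$ if and only if, for each $i>0$, the polynomial $P_{-i}$ vanishes at the first $mi$ exponents. Taken over all the lattices, this prescribes at least $hi$ and at most $hi+O(1)$ zeros. The lower bound gives $n\ge-hj$. The operators $w^{-i}P_{-i}$ with only the prescribed zeros approach equality.
\end{proof}

Let $t_i$ be a simple root, at which $w(t)$ has multiplicity $m_i$, lying over a point of cone order $d$. For $\alpha=0$, suppose that $\phi$ is regular at $t_i$. Let $k_i$ be the residue at $t_i$ of the integrand in (\ref{chi}). With $l=0,1,2,\dots$, the exponents are
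$$
\begin{array}{c|cc}
 & t\mbox{-lattice} & z\mbox{-lattice}\\ \hline
\alpha=1 & (k_i+l)/m_i & (\nu+l)/d\\
\alpha=0,\ z\ \mbox{finite} & (k_i+l)/m_i-N/d & l/d\\
\alpha=0,\ z=\infty & (k_i+l)/m_i+N/d & \mbox{none}
\end{array}
$$
Since $N$ is an indeterminate, the two columns never share a class. So, when all the roots over a point are simple,
\be\label{h}
h=d+u,\quad\mbox{except that}\quad h=u\ \mbox{ at } z=\infty \mbox{ when }\alpha=0 .
\ee
Here $u$ is the number of classes modulo $\Z$ in the union of the sets $(k_i+\Z)/m_i$, taken over these roots. It satisfies $\max m_i\le u\le\sum m_i$, and $u=0$ if there is no such root.

\subsection{Irregular Lattices}

At a double root we shall meet the following situation. We have $z=t^{\theta}$, with $|\theta|=m/d$, and the local coordinate at $t=0$ is $w=t^m$. The $t$-lattice there has
$$
q=\sigma_2t^{-2}+\sigma_1t^{-1}\neq0,
$$
of degree $g\in\{1,2\}$ in $1/t$. Let $M$ be the number of distinct conjugates $q(\zeta t)$, with $\zeta^m=1$. Put $T=4$ if $m$ is even and $\sigma_1\sigma_2\neq0$, and $T=g+1$ otherwise. The degrees of the differences between $q$ and its conjugates then add up to $gM+1-T$.

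\begin{lemma}\label{irregular}
In this situation,
$$
m\epsilon=\frac1\Sigma-g,\qquad \Sigma=\frac MT+\frac1{g+|\theta|},
$$
where the last term of $\Sigma$ is omitted if there is no $z$-lattice at the point.
\end{lemma}

\begin{proof}
We use the Newton polygon \cite[Ch.~3]{vdPS}. Let an operator be monic in $\tau\pa_\tau$, and let its formal solutions have exponential parts $q_1,\dots,q_n$. Then its coefficients have poles of order at most $\sum\deg q_i$, where degrees are in $1/\tau$ and $\deg0=0$. The terms with exactly this pole order form a polynomial in $\tau\pa_\tau$, whose degree is the number of $q_i$ equal to zero.

Let $P$ preserve the lattices and have leading term $t^j(t\pa_t)^n$. Being a function of $w$, it also preserves the conjugates of the $t$-lattice. Conjugate $P$ so that a given lattice becomes $\K[[\tau]]$. If its lowest term is $\tau^{-i}P_{-i}(\tau\pa_\tau)$, then $\deg P_{-i}\ge i$. With degrees measured in $1/t$, this gives
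\be\label{ineq}
j\ge\sum_i\deg(q_i-\tilde q)-\#\{i:q_i=\tilde q\},\qquad j\ge\sum_i\deg q_i-|\theta|\,\#\{i:q_i=0\}.
\ee
The first holds for each conjugate $\tilde q$ of $q$. The second comes from the $z$-lattice, when it is present.

Replace each $q_i$ by a nearest element, in degree, among the $\tilde q$ and (if the $z$-lattice is present) $0$. By the ultrametric inequality, this does not increase any right hand side of (\ref{ineq}). Let $n_0$ be the resulting number of zeros, and write $n=n_0+Mn_1$. Averaging the first inequality over $\tilde q$, we obtain
\be\label{lp}
j\ge gn-Tn_1,\qquad j\ge gn-(g+|\theta|)n_0 .
\ee
Without a $z$-lattice, $n_0=0$ and the second inequality is absent. In either case $(gn-j)\Sigma\le n$, which is the upper bound for $\epsilon$.

Conversely, choose integers $n_0,n_1,j$ giving equality in (\ref{lp}), with $m$ dividing $j$. Take the monic operator whose kernel is spanned by the first $n_1$ monomials $e^{\tilde q}t^{\mu+l}$ of each conjugate $t$-lattice and the first $n_0$ monomials of the $z$-lattice. This span is invariant under monodromy, so the coefficients are functions of $w$. Let $P$ be $t^j$ times this operator.

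Fix one lattice, containing $n_*$ of the chosen monomials, and conjugate it to $\K[[\tau]]$. Then $P$ becomes a constant multiple of $t^j\tau^{n_*}P'\pa_\tau^{n_*}$, where $P'$ is monic in $\tau\pa_\tau$ and carries the remaining exponential parts. The bound on the poles of $P'$, together with (\ref{lp}), shows that this product has no pole. So $P$ preserves every lattice.
\end{proof}

\section{The Super-integrable Cases}\label{sec:cases}

We now prove Theorem \ref{main}, according to the roots of $c$.

\subsection{Three Simple Roots}

By a linear change, $c=t^2-t$. We label the roots $t_1=0$, $t_2=\infty$, $t_3=1$, and they can be permuted freely.

When $\alpha=1$, a translation gives $a=1$, so $L$ has the form A1 with some complex $\theta_i$. By (\ref{theta}), equation (\ref{hyp}) is of hypergeometric type with exponent differences $\theta_i$. We have
$$
k_1=\tfrac12(\beta+1)-\kappa_1,\quad k_2=\tfrac12(\beta+1)-\kappa_2,\quad k_3=\kappa_1+\kappa_2-\tfrac12(\beta+1).
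$$
When $\alpha=0$, we write $a=\theta_1+(\theta_2-1)t$. Then $z'=t^{\theta_1-1}(t-1)^{\theta_3-1}$, with $\sum\theta_i=1$.

By Lemma \ref{finite} we may assume that $z$ is algebraic, and for $\alpha=1$ we take $\theta_i>0$. Let $w(t)$ have degree $\ell$. Away from the roots $z$ is locally injective, so the multiplicity of $w(t)$ equals the cone order of the image. At $t_i$ the multiplicity $m_i$ is $|\theta_i|$ times the cone order. The Riemann-Hurwitz formula gives
\be\label{RH}
|\theta_1|+|\theta_2|+|\theta_3|=1+2\ell/|G| .
\ee
The condition $\Delta>0$ reads $\sum(1-1/h)<2$. It holds exactly when at most two of the $h$ exceed $1$, or those exceeding $1$ form one of the triples
\be\label{triples}
(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\ee
In particular, three of the $h$ cannot all be at least $3$.

\paragraph{Trivial and cyclic monodromy:}
If $G$ is trivial, the roots have distinct images. Otherwise, say, $|\theta_1|+|\theta_2|\le\ell$, and (\ref{RH}) gives $|\theta_3|>\ell$, which is impossible.

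Let $G$ be cyclic of order $d\geq2$. The roots cannot all lie over $\{0,\infty\}$, since a map branched only over two points has just two points above them. The three local monodromies generate $G$ and have product $1$. So exactly two roots, say $t_1,t_2$, lie over $\{0,\infty\}$, with $m_1,m_2$ prime to $d$. Also $\theta_3$ is a positive integer, and (\ref{RH}) becomes
$$
m_1+m_2+d(\theta_3-1)=2\ell .
$$
There are two possibilities.
\begin{enumerate}
\item[(a)] $w(t_1)=0$ and $w(t_2)=\infty$.
\item[(b)] $w(t_1)=w(t_2)$. Counting multiplicities over $0$ and $\infty$ gives $\ell=d\ell_1$ and $m_1+m_2=d\ell_2$, with $1\le\ell_2\le\ell_1$. Hence $\theta_3=2\ell_1-\ell_2+1\geq2$.
\end{enumerate}

\subsubsection*{The Case $\alpha=1$}

If $G$ is trivial, the values of $h$ are $1+\theta_i$, so some $\theta_i=1$. By (\ref{RH}) the other two equal $\ell$, and (\ref{triples}) gives $\ell\le2$. We obtain $(1,1,1)$ and $(2,2,1)$.

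In case (a), the values of $h$ are $(d+m_1,d+m_2,1+\theta_3)$, so $\theta_3=1$. Then $m_1=m_2=\ell$ and $d+\ell=3$. We obtain $(\frac12,\frac12,1)$.

In case (b), the values are $(d+u,d,1+\theta_3)$, so $d=2$. If $\theta_3=2$, then $m_1=m_2=1$ and both $u=1$ and $u=2$ are allowed. This is $(\frac12,\frac12,2)$. If $\theta_3\ge3$, we need $u=1$ and $\theta_3\le4$. Then $m_1=m_2=1$, so $\theta_3=2\ell_1$ is even. We obtain $(\frac12,\frac12,4)$, with $k_1-k_2\in\Z$.

If $G$ is not cyclic, there are already three points with cone order above $1$, so all the roots lie over them. No local monodromy is trivial.

Let $G$ be dihedral of order $2d$, with cone orders $(2,2,d)$. For $d=2$, the local monodromies are the three different involutions. Then every $h\ge3$, which is excluded. For $d\ge3$, they are two reflections, say at $t_1,t_2$, and a rotation of order $d$. The point of cone order $d$ has $h=d+m_3\ge4$. By (\ref{triples}), $t_1$ and $t_2$ lie over the same point, with $u=1$, and $d+m_3\le5$. Now (\ref{RH}) gives $\ell=m_3$. This is even, since the other point of cone order $2$ has no root above it. So $m_3=2$ and $d=3$. We obtain $(\frac12,\frac12,\frac23)$, with $k_1-k_2\in\Z$.

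Finally, let the cone orders be $(2,3,d)$, with $d=3,4,5$. By (\ref{triples}), all the roots lie over a single point of cone order $d$, and $m_i\le u\le5-d$. The other two points show that $6$ divides $\ell$. The value $d=5$ is impossible, and $d=4$ gives $\sum\theta_i=\frac34$, contradicting (\ref{RH}). For $d=3$, (\ref{RH}) gives $\sum m_i\ge6$, so $m_i=u=2$. We obtain $(\frac23,\frac23,\frac23)$, with all $k_i-k_j\in\Z$.

All seven cases occur. The exponent differences determine $z$ up to M\"obius transformations, so it is enough to exhibit $z$. For the first two rows of Table \ref{tab}, take $z=t$ and $z=t^2$. For the next four, take
$$
z=\left(\frac{1-\sqrt t}{1+\sqrt t}\right)^{\theta_3}.
$$
For the last, take $w=(t^2-t+1)^3/\left(t^2(t-1)^2\right)$. Its multiplicities are $(2,2,2)$ over $\infty$, $(3,3)$ over $0$ and $(2,2,2)$ over $27/4$. Let $z(w)$ invert the tetrahedral quotient map with cone orders $3,3,2$ at these three points. In each case the roots lie as described above, so Proposition \ref{criterion} applies.

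\subsubsection*{The Case $\alpha=0$}

Now only roots lie over $w=\infty$. If $G$ is trivial, exactly one root does so. Labelling it $t_2$, and taking $\theta_3\le\theta_1$ and $z(t_1)=0$, we may include this in case (a) with $d=1$. In case (b), the common image is $\infty$ and $\ell_1=\ell_2$.

We first remove $R$. A rational solution $\phi$ of (\ref{odes}) can have a pole only at a root where $\theta_i$ is a negative integer, and the pole then has order $|\theta_i|$. Such a root occurs only when $d=1$. It is then the only pole of the rational function $\gamma$, so subtracting a multiple of $\gamma$ removes the pole of $\phi$. Thus $r\phi$ is regular for all $p\neq0$, so $\phi$ is linear, and a translation gives $R=\phi=0$. Hence $L$ has the form A0, with $k_1=-\kappa_1$ and $k_2=-\kappa_2$.

In case (a), $m_2=\ell=m_1+d(\theta_3-1)$, and the values of $h$ are $(d+m_1,m_2,1+\theta_3)$. If $\theta_3\ge2$, all three are at least $3$. So $\theta_3=1$ and $m_1=m_2=m$, and the condition is $\frac1m+\frac1{m+d}>\frac12$.

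In case (b), $m_1+m_2=d(\theta_3-1)$, and the values of $h$ are $(d,u,1+\theta_3)$. Take $m_1\le m_2$.
\begin{itemize}
\item If $d\ge3$, we need $u\le2$. This forces $d=3$, $(m_1,m_2)=(1,2)$ and $u=2$, which means $2k_1-k_2\in\Z$.
\item If $d=2$ and $\theta_3=2$, then $m_1=m_2=1$ and there is no further condition.
\item If $d=2$ and $\theta_3\ge3$, then $m_2\ge3$, since it is odd. So we need $u=3$. This gives $(m_1,m_2)=(1,3)$ with $3k_1-k_2\in\Z$, or $(m_1,m_2)=(3,3)$ with $k_1-k_2\in\Z$.
\end{itemize}
These are the five lower rows of Table \ref{tab}. In each of them $z$ is $t^{\theta_1}$ times a polynomial, so is algebraic, and Proposition \ref{criterion} applies.

\subsection{A Double Root}

We place the double root at $t=0$ and the simple root at $t=\infty$.

\subsubsection*{The Case $\alpha=1$}

Take $c=t^2$ and translate so that $a=0$. If $z$ is algebraic, so are the solutions $\gamma^{-1/2}$ and $z\gamma^{-1/2}$ of (\ref{hyp}). Then $t=0$ is a regular singular point, which forces $R=\frac14(1-\theta^2)t^2$. So $L$ has the form B1, with $z=t^\theta$ and $\theta=m/d>0$.

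If $\kappa_1=0$, use Example \ref{ex:B1}. Both $D$ and, by (\ref{tD}), $S^dD(D+1)\cdots(D+m-1)$ have polynomial coefficients. The head of the latter has the same order as that of $D^{m+d}$, and the ratio of their symbols is $t^m$. So $L$ is super-integrable.

If $\kappa_1\ne0$, then $q=-\kappa_1/t$, so $g=1$, $M=m$ and $T=2$. The only other special point is the image of $t=\infty$, with $h=m+d$. By Lemmas \ref{regular} and \ref{irregular},
$$
m\Delta=\left(\frac m2+\frac d{m+d}\right)^{-1}-\frac d{m+d}.
$$
This is positive exactly when $\frac1d+\frac1{m+d}>\frac12$.

\subsubsection*{The Case $\alpha=0$}

Take $c=-t^2$. Then $z$ is algebraic exactly when $a=(1+\theta)t$ with $\theta=\pm m/d$, and we have $z=t^\theta$. The equation for $\phi$ is
$$
-t^2\phi'+(1+\theta)t\phi+R=0 .
$$
A rational solution is a Laurent polynomial. After discarding any term in $t^{1+\theta}$, it involves only $t^{-1}$, $1$ and $t$. A translation removes the last two terms. So $L$ has the form B0, where $\sigma=0$ if $\theta=-2$, and $\phi=\phi_{-1}/t$, with $\phi_{-1}=0$ exactly when $\sigma=0$. By (\ref{chi}),
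$$
q=\tfrac12\phi_{-1}t^{-2}+\kappa_1t^{-1}.
$$
There are two special points, so $\Delta$ is the sum of their values of $\epsilon$. If $q=0$, then $\Delta>0$ by Lemma \ref{regular}.

Let $q\neq0$. For $\theta>0$, there is a $z$-lattice at $t=0$, and $h=m$ at $t=\infty$. For $\theta<0$, there is no $z$-lattice at $t=0$, and $h=m+d$ at $t=\infty$. By Lemma \ref{irregular},
$$
m\Delta=\left\{\begin{array}{ll}
\left(\dfrac MT+\dfrac1{g+\theta}\right)^{-1}-g+1,\quad&\theta>0,\\[4mm]
\dfrac TM-g+\dfrac m{m+d},&\theta<0 .
\end{array}\right.
$$
For $g=1$ we have $M/T=m/2$. So $\Delta>0$ always when $\theta>0$, and exactly when $\frac1m+\frac1d>\frac12$ if $\theta<0$. This is (i).

For $g=2$, both signs of $\theta$ give the condition
$$
\frac MT<1-\frac1{2+|\theta|},
$$
whose right side lies strictly between $\frac12$ and $1$. The left side is $m/3$ for odd $m$. For even $m$, it is $m/4$ if $\kappa_1\ne0$ and $m/6$ if $\kappa_1=0$. The solutions are $m\le2$, and $m=4$ with $\kappa_1=0$ and $|\theta|>1$. These are (ii) and (iii).

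\subsection{A Triple Root}

Take $c=1$. When $\alpha=1$, translate so that $a=0$. Then (\ref{hyp}) is $f''+Rf=0$, and $z$ is algebraic only if $R=0$. This is C1, which is Krall-Sheffer type III. It commutes with \cite{HVYZ,FS}
$$
\begin{array}{l}
y^2\pa_x^2+(\kappa_1y-\kappa_2x)\pa_x,\\[1mm]
2y^2\pa_x\pa_y+xy\pa_x^2+(\kappa_1y-\kappa_2x)\pa_y+((\beta+1)y+\kappa_2)\pa_x .
\end{array}
$$
Their heads have leading terms $\pa_t^2$ and $t\pa_t^2$, so Lemma \ref{growth} applies.

When $\alpha=0$, the function $\gamma=\exp(-\int a\,\rd t)$ is algebraic only if $a=0$, which is C0. Then $z=t$ and $\phi$ is a polynomial. So ${\cal A}'$ consists of all polynomials in $t$ and $\pa_t$, and ${\cal C}={\cal A}$. Lemmas \ref{descent} and \ref{growth} give super-integrability.

\subsection{The Zernike Case: $c\equiv0$}

Now $a$ is linear in $t$, and $L$ is an ordinary differential operator in $r$, with $t$ as a parameter. Translate so that $a=0$ when $\alpha=1$, and so that $k=0$ when $\alpha=0$. If $\alpha=1$ and $R\equiv0$, or if $\alpha=0$ and $a\equiv0$, a linear change already gives a form D.

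Otherwise, for each number $\Lambda$, the equation $L\Psi=\Lambda\Psi$ has a formal solution $\Psi=e^{r\phi}r^\mu(1+O(1/r))$, where
$$
\begin{array}{lll}
\alpha=1:\quad&\phi^2=-R,\quad&(2\mu+1+\beta)\phi+k=0,\\
\alpha=0:&\phi=-R/a,&\mu=R/a^2 .
\end{array}
$$
For generic $t$, every formal solution with exponential part $r\phi$ is a multiple of $\Psi$, and so contains no logarithm.

Suppose that $\mu$ depends on $t$. Let a commuting operator $X$ have order $n\ge1$ in $\pa_t$, with leading coefficient $F(t,r,\vt)$. Then $X\Psi$ is such a formal solution, and the coefficient of $(\log r)^n$ in it is $(\mu')^nF\Psi$. So $F\Psi=0$ for every $\Lambda$. This is impossible for a nonzero ordinary differential operator $F$. Hence all heads have order zero, and $L$ is not super-integrable.

Thus $\mu$ is constant. For $\alpha=1$ this means that $k=0$ or $R\propto k^2$. For $\alpha=0$ it means that $R\propto a^2$. After a linear change, $L$ has one of the forms D.

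Conversely, the second form commutes with $y\pa_x$ and $y\pa_y$, whose heads are $\pa_t$ and $t\pa_t$. It includes the first form when $R$ is degenerate. For non-degenerate $R$, the first form is equivalent to Example \ref{ex:Z}. There the head of $I_1$ has symbol proportional to $1+t^2$. The head of $I_2$ has leading term proportional to $t(1+t^2)\pa_t^2$ if $\alpha=1$, and to $(1-t^2)\pa_t$ if $\alpha=0$. Lemma \ref{growth} applies in each case, and Theorem \ref{main} is proved.\qed

\subsection{Two Consequences}

The new cases are out of reach of a search for second order integrals.

\begin{cor}
Let $L$ be an operator of Table \ref{tab} whose values of $h$ are $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. A commuting operator which is not a polynomial in $L$ has order at least $3$, $4$ or $6$, respectively. Any pair $I_1,I_2$ as in Definition \ref{def} contains an operator of order at least $4$, $6$ or $10$, respectively.
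\end{cor}

\begin{proof}
By $(*)$, a commuting operator whose head has order zero is a polynomial in $L$. By the proof of Lemma \ref{regular}, $\delta_n\le\sum\lfloor n/h\rfloor-n$. The first two positive $n$ for which this bound is non-negative are $(3,4)$, $(4,6)$ and $(6,10)$, respectively, and there it is zero. This gives the first claim. Heads of order below the second number all lie in $\K+\K P$, for a single operator $P$. They generate an algebra of linear growth, which gives the second claim.
\end{proof}

At the other extreme, degeneracy need not be accompanied by any integral at all.

\begin{cor}
Let $L$ have the form A1, with $\theta_1,\theta_2,\theta_3$ not rational and none of $\theta_1\pm\theta_2\pm\theta_3$ an integer. Then every commuting operator is a polynomial in $L$.
\end{cor}

\begin{proof}
The symbol of a head of order $n\ge1$ is a binary form of degree $2n$ in $z$, invariant under monodromy. Its zeros form a finite, non-empty invariant set. Each local monodromy has infinite order, so fixes this set pointwise. Equation (\ref{hyp}) is then reducible. For a hypergeometric equation this requires one of $\theta_1\pm\theta_2\pm\theta_3$ to be an odd integer. So all heads have order zero, and $(*)$ applies.
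\end{proof}

\section{Conclusions}

All admissible operators have the same degeneracy as the Zernike system, but a generic one commutes only with polynomials in itself. Theorem \ref{main} lists those which are super-integrable. Neither orthogonality nor constant curvature is necessary. When $c\not\equiv0$, what matters is the finite monodromy of $z(t)$, together with an inequality which, for simple roots, selects the triples (\ref{triples}) of the finite rotation groups. For instance, the operator
$$
E^2+\beta E+x\pa_x^2+y\pa_y^2+\kappa+\sigma(\pa_x-\pa_y)^2
$$
is a one parameter deformation of Krall-Sheffer type I. It is super-integrable for all $\kappa$ and admissible $\beta$ when $\sigma=0$, $-\frac34$ or $\frac3{16}$, and for no other value of $\sigma$.

The classification is over $\C$, up to affine transformations, and concerns integrals with polynomial coefficients. It does not exclude integrals with other coefficients for operators outside the list. We have not examined self-adjointness, or which of the listed metrics are related to known ones by non-affine transformations.

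In three or more variables, the single variable $t$ is replaced by a projective space carrying a foliation, and the corresponding classification needs further ideas.

\end{document}
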